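# Uncountable compacta with bases and diagonals of calibre (ω₁, ω)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct in ZFC a directed set $P$ of calibre $(\omega_1,\omega)$ and an uncountable compact scattered space of height $\omega$ that has both a $P$-base and a $P$-diagonal. This answers a question of Dow and Feng, with the least possible height. It also shows that "cofinal" cannot be omitted from the Gartside–Morgan metrization theorem, and a variant shows this for first countable compacta. We also settle the pseudocompact cases of a question of Feng and Gartside. The method resembles Dow and Hart's analysis of small diagonals by elementary submodels.

## 1. Introduction

All spaces are Tychonoff. We write $\mathcal K(X)$ for the compact subsets of $X$ ordered by inclusion, $\Delta$ for the diagonal, and $X^{(\alpha)}$ for the Cantor–Bendixson derivatives.

A directed set $P$ has *calibre $(\omega_1,\omega)$* if every uncountable subset has an infinite bounded subset. Equivalently, for every family $(p_\alpha)_{\alpha<\omega_1}$ there is an infinite $I\subseteq\omega_1$ with $\{p_\alpha:\alpha\in I\}$ bounded. If $I$ can always be taken uncountable, $P$ has *calibre $\omega_1$*.

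A space $X$ has a *$P$-base* if each point has a neighbourhood base $(U_p)_{p\in P}$ with $U_q\subseteq U_p$ whenever $p\le q$. It has a *$P$-diagonal* if $X^2\setminus\Delta$ is the union of compact sets $(L_p)_{p\in P}$ with $L_p\subseteq L_q$ whenever $p\le q$.

### The problems and what was known

**Problem 1.** Let $P$ have calibre $(\omega_1,\omega)$. Is every compact scattered space of countable height with a $P$-base countable?

Dow and Feng [3, §4] asked this under $\mathfrak b=\omega_1$, and Feng asked it in [7, Question 3.3]. Feng and Gartside [8] single it out as an outstanding question on $P$-bases. The answer is positive in each of these cases:

- the height is finite, or $P$ has calibre $\omega_1$ (Dow–Feng [3]);
- $P=\mathcal K(M)$ with $M$ separable metrizable (Feng [7]);
- the space is hereditarily meta-Lindelöf (Feng–Gartside [8]).

**Problem 2.** Let $P$ have calibre $(\omega_1,\omega)$. Is every compact space with a $P$-diagonal metrizable?

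Gartside and Morgan [9] proved this when the sets $L_p$ are cofinal in $\mathcal K(X^2\setminus\Delta)$. Whether cofinality can be omitted is recorded as open in [6, §1]. Without cofinality, the answer is positive in these cases, where $M$ is any separable metrizable space:

- $P=\mathcal K(M)$ and $X$ is countably tight (Cascales–Orihuela–Tkachuk [1]);
- $P=\omega^\omega$ (Dow–Hart [5]);
- $P=\mathcal K(\mathbb Q)$ (Feng [6]);
- $P=\mathcal K(M)$ in general (Guerrero Sánchez [11]).

In the other direction, [9] contains a non-metrizable compact $X$ in which every uncountable subset of $X^2\setminus\Delta$ has an infinite subset whose closure misses $\Delta$. This is a necessary condition for a counterexample to Problem 2. It bounds sets of points, whereas a counterexample must also bound families of the compact sets used as bounds.

### New results

Both problems have negative answers in ZFC. To my knowledge, no counterexample to either was known even consistently.

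**Theorem A.** There are a directed set $P$ of calibre $(\omega_1,\omega)$ and a separable compact scattered space $X$ of cardinality $\mathfrak c$ such that $X^{(\omega)}$ is a single point and $X$ has both a $P$-base and a $P$-diagonal.

By the finite-height theorem of [3], the height cannot be lowered.

**Theorem B.** For the same $P$, there is a separable, first countable, non-metrizable compact space with a $P$-diagonal. It has an at most two-to-one continuous map onto the Cantor set.

Feng and Gartside [8, Question 1] consider two hypotheses on a space $X$: that (A) the neighbourhood filter of $\Delta$, ordered by reverse inclusion, or (B) $\mathcal K(X^2\setminus\Delta)$, has calibre $(\omega_1,\omega)$. They ask whether either gives metrizability of

- (i) $X$, if it is countably compact;
- (ii) $X$, if it is pseudocompact;
- (iii) the countably compact subspaces of $X$;
- (iv) the pseudocompact subspaces of $X$.

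They prove (A)(i) and leave the other seven parts open. We settle five of them.

**Theorem C.** There is a non-metrizable pseudocompact space $S$ such that $\mathcal K(S^2\setminus\Delta)$ has calibre $(\omega_1,\omega)$. So (B)(ii) and (B)(iv) fail.

**Theorem D.** If the neighbourhood filter of the diagonal of $X$ has calibre $(\omega_1,\omega)$, then every pseudocompact subspace of $X$ is compact and metrizable. So (A)(ii), (A)(iii) and (A)(iv) hold.

### Method

Dow and Hart [4] detect non-metrizability by $\omega_1$-sequences of pairs of points that metrizable quotients fail to distinguish. In [4, Lemma 2.10] they examine such a sequence through a countable elementary submodel and obtain a perfect set of fibres at which it condenses. In [4, Theorem 2.12] they assign each of $\mathfrak c$ countable tasks its own fibre in that perfect set. Their aim is to find pairs that cannot be separated.

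Our construction has similar steps, with the opposite aim. We build a space $Y$, which in Theorem B parametrizes the pairs lying in a common fibre, and we use the perfect set to find room for an upper bound. The new difficulty is that the terms of our sequences are infinite compact sets, so their limits may contain points whose neighbourhoods have already been defined. Lemma 2 deals with this.

Refining a metric topology to a locally compact one by diagonalization is the technique of Juhász–Kunen–Rudin [12] and, in ZFC, of van Douwen [2]. Theorem D uses the Dow–Hart sequences of pairs directly.

## 2. Admissible spaces

Give $2^\omega$ the metric $d(x,y)=2^{-\min\{n:x(n)\ne y(n)\}}$ for $x\neq y$. Let $\mathcal C$ be the countable family of its clopen subsets. For $s\in2^{<\omega}$ put $[s]=\{t\in 2^\omega:s\subseteq t\}$.

Call a compact space $D$ *small* if it is countable and $D^{(n)}=\emptyset$ for some $n<\omega$. We use two standard facts.

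- Small spaces are metrizable and fall into countably many homeomorphism types (Mazurkiewicz–Sierpiński [13]). Fix a countable set $\mathcal D$ of representatives of the nonempty types. Each $D\in\mathcal D$ has only countably many clopen subsets.
- If $D$ is small, so is every Hausdorff continuous image of $D\times(\omega+1)$. Indeed, $D^{(n)}=\emptyset$ implies $(D\times(\omega+1))^{(2n)}=\emptyset$, and a continuous surjection $f:K\to L$ of compact spaces satisfies $L^{(m)}\subseteq f[K^{(m)}]$.

An *admissible space* is a nonempty set $Y\subseteq2^\omega$ with a topology finer than the metric one, in which every point has a small compact open neighbourhood.

Let $Y$ be admissible. Every compact subset of $Y$ carries the metric topology, is small, and lies in a compact open set. If $V$ is a compact open neighbourhood of $y$, the sets $V\cap[y{\restriction}n]$ form a base at $y$.

A *marking* of $Y$ is a family $E=(E_i)_{i<\mathfrak c}$ of clopen subsets of $Y$ such that $\{i:y\in E_i\}$ is countable for each $y\in Y$. Markings are needed only for Theorem C. For Theorems A and B all $E_i$ may be empty.

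The main construction is the following.

**Theorem 1.** There is a set $B\subseteq2^\omega$ of cardinality $\mathfrak c$ with the following property. Let $Y_0$ be an admissible space with underlying set $B$, and let $E^0$ be a marking of $Y_0$. Then there is an admissible space $Y$ with a marking $E$ such that

1. $Y_0$ is a dense open subspace of $Y$;
2. $E_i\cap Y_0=E_i^0$ for all $i<\mathfrak c$;
3. $\mathcal K(Y)$ has calibre $(\omega_1,\omega)$.

## 3. From an ω₁-sequence to a perfect set of limits

Let $D\in\mathcal D$, and let $g_s:D\to2^\omega$, for $s\in2^{<\omega}$, be embeddings. Assume:

**(T1)** For every $t\in2^\omega$, the maps $g_{t\restriction n}$ converge uniformly to an embedding $g_t:D\to2^\omega$.

For $a\in D$ and $t\in2^\omega$ we make two definitions.

- $a$ is *fixed along $t$* if there are a finite initial segment $s$ of $t$ and a set $U\in\mathcal C$ containing $g_s(a)$ such that, for all finite $u\supseteq s$,
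$$g_u(a)=g_s(a)\quad\text{and}\quad g_u[D]\cap U=g_s[D]\cap U .$$
- $a$ is *moving along $t$* if, for some finite initial segment $s$ of $t$, the map $t'\mapsto g_{t'}(a)$ is injective on $[s]$.

These cases exclude each other. We call $T=(D,(g_s)_{s\in2^{<\omega}})$ a *tree* if it satisfies (T1) and:

**(T2)** For all $a\in D$ and $t\in 2^\omega$, the point $a$ is fixed or moving along $t$.

For a tree $T$ and $t\in2^\omega$ put
$$N(T,t)=\{g_t(a):a\text{ is moving along }t\},\qquad K(T,t)=g_t[D]\cup\bigcup_{n<\omega}g_{t\restriction n}[D].$$

So far only the metric topology is involved. Now let $Y$ be admissible with a marking $E$. We say that $T$ is a tree *in $(Y,E)$* if every $g_s[D]$, for $s\in 2^{<\omega}$, is a compact open subset of $Y$, and:

**(T3)** For all $i<\mathfrak c$ and $t\in2^\omega$, the sequence $(g_{t\restriction n}^{-1}[E_i])_{n<\omega}$ is eventually constant.

In this case each $g_s$ is also an embedding into $Y$, since compact subsets of $Y$ carry the metric topology.

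**Lemma 2.** Let $Y$ be admissible with a marking $E$, and let $(V_\alpha)_{\alpha<\omega_1}$ be nonempty compact open subsets of $Y$. Then there are a tree $(D,(g_s))$ in $(Y,E)$ and pairwise distinct ordinals $\alpha_s$ such that $g_s[D]=V_{\alpha_s}$ for all $s\in 2^{<\omega}$.

*Proof.* Choose $D\in\mathcal D$, an uncountable $A\subseteq\omega_1$, and homeomorphisms $f_\alpha:D\to V_\alpha$ for $\alpha\in A$. For a large regular $\theta$, let $M$ be a countable elementary submodel of $H(\theta)$ containing $D$, the space $Y$, $E$ and $(f_\alpha)_{\alpha\in A}$. Then $D\subseteq M$. Write $D=\{a_n:n<\omega\}$, allowing repetitions, and $M\cap\mathfrak c=\{i_n:n<\omega\}$.

We construct uncountable sets $A_s\subseteq A$, each an element of $M$, with $A_{s0},A_{s1}\subseteq A_s$. For $s$ of length $n$ we require the following.

(a) These objects do not depend on $\alpha\in A_s$:

- the map $D\to 2^n$ given by $a\mapsto f_\alpha(a){\restriction}n$;
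- the numbers $d(f_\alpha(a_j),f_\alpha(a_k))$ for $j,k\le n$;
- the set $f_\alpha^{-1}[E_{i_n}]$.

(b) On $A_s$, the map $\alpha\mapsto f_\alpha(a_n)$ is injective or constant. If it is constant with value $y$, there is $U\in\mathcal C$ containing $y$ such that $V_\alpha\cap U$ does not depend on $\alpha\in A_s$.

(c) If $j\le n$ and $\alpha\mapsto f_\alpha(a_j)$ is injective on $A_s$, then this map sends $A_{s0}$ and $A_{s1}$ into disjoint members of $\mathcal C$.

Every uncountable subset of $A$ has an uncountable subset satisfying (a), since each listed object has only countably many possible values.

For (b), recall that a function on an uncountable set is injective or constant on some uncountable subset. In the constant case, fix a compact open neighbourhood $V$ of the value $y$. For each remaining $\alpha$, the compact set $V\cup V_\alpha$ carries the metric topology, and $V\cap V_\alpha$ is a neighbourhood of $y$ in it. So there is $U_\alpha\in\mathcal C$ containing $y$ with $(V\cup V_\alpha)\cap U_\alpha\subseteq V\cap V_\alpha$. Then $V_\alpha\cap U_\alpha=V\cap U_\alpha$. Pass to an uncountable set on which $U_\alpha$ is constant.

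For (c), suppose $A_s$ is given, and start with two copies of it. Treat the relevant $j\le n$ one at a time. The two current sets have uncountable images under $\alpha\mapsto f_\alpha(a_j)$. Choose a metric condensation point of each image, the two points being distinct. Shrink the two sets to the preimages of disjoint clopen neighbourhoods of these points. After all $j$ are treated, shrink both sets further to obtain (a) and (b) at level $n+1$.

Each step uses finitely many parameters, all in $M$. By elementarity its outcome can be chosen in $M$. This completes the construction.

Each $A_s\cap M$ is infinite, so we can choose pairwise distinct $\alpha_s\in A_s\cap M$. Put $g_s=f_{\alpha_s}$. We check the three conditions.

*(T1).* By (a), $g_{t\restriction m}(a){\restriction}n=g_{t\restriction n}(a){\restriction}n$ for all $a\in D$ and $m\ge n$. So the maps converge uniformly to a continuous $g_t$. If $a\ne b$, then by (a) the positive numbers $d(g_{t\restriction n}(a),g_{t\restriction n}(b))$ are eventually constant. Hence $g_t$ is injective, and so is an embedding.

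*(T2).* Let $a=a_n$ and $s=t{\restriction}n$. In the constant case of (b), $a$ is fixed along $t$. In the injective case, let $t',t''\in[s]$ be distinct, and let $u\supseteq s$ be their longest common initial segment. By (c) at $u$, the points $g_{t'}(a)$ and $g_{t''}(a)$ lie in disjoint clopen sets. So $a$ is moving along $t$.

*(T3).* For $i\in M$ this follows from (a). Suppose $i\notin M$. Each $V_{\alpha_s}$ is a countable element of $M$, hence a subset of $M$. For $y\in Y\cap M$, the countable set $\{j:y\in E_j\}$ is likewise a subset of $M$. Thus $g_s^{-1}[E_i]=\emptyset$ for all $s$. ∎

Next we give each tree its own branch at each of $\omega$ stages.

**Lemma 3.** There are a set $B\subseteq2^\omega$ of cardinality $\mathfrak c$ and points $t(T,n)\in2^\omega$, for all trees $T$ and $n<\omega$, such that the sets $N(T,t(T,n))$ for distinct pairs $(T,n)$ are disjoint from each other and from $B$.

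*Proof.* Let $T$ be a tree and $R\subseteq2^\omega$. At most $|R|+\aleph_0$ points $t$ satisfy $N(T,t)\cap R\neq\emptyset$. Indeed, such a $t$ is determined by a triple $(a,s,y)\in D\times2^{<\omega}\times R$ for which $t'\mapsto g_{t'}(a)$ is injective on $[s]$ and takes the value $y$ at $t\in[s]$.

There are $\mathfrak c$ pairs $(T,n)$. List them in order type $\mathfrak c$. At step $\xi<\mathfrak c$, the set $R$ of points used so far has size at most $|\xi|+\aleph_0<\mathfrak c$. Choose $t(T,n)$ so that the countable set $N(T,t(T,n))$ misses $R$. Then choose one further unused point and put it into $B$. ∎

## 4. Adding the limits

**Lemma 4.** Let $Y$ be admissible with a marking $E$. For $j\in J$, let $T_j$ be a tree in $(Y,E)$ and let $t_j\in2^\omega$. Suppose that the sets $N_j=N(T_j,t_j)$ are disjoint from each other and from $Y$. Then $Y'=Y\cup\bigcup_jN_j$ has an admissible topology and a marking $E'$ such that

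1. $Y$ is a dense open subspace of $Y'$;
2. $E'_i\cap Y=E_i$ for all $i$;
3. each $K_j=K(T_j,t_j)$ is a compact open subset of $Y'$.

*Proof.* **Step 1: the sets $K_j$.** Fix $j$. For the maps of $T_j$, write $h_n=g_{t_j\restriction n}$ and $h_\omega=g_{t_j}$. By (T1), the map
$$G:D\times(\omega+1)\to2^\omega,\qquad G(a,n)=h_n(a),$$
is continuous. So its image $K_j$, with the metric topology, is a small compact space.

Let $O_j=\bigcup_{n<\omega}h_n[D]$, an open subset of $Y$. If $a$ is fixed along $t_j$, then $h_\omega(a)\in O_j$. By (T2), therefore, $K_j=O_j\cup N_j$ and $K_j\cap Y=O_j$.

*Claim.* For every $y\in O_j$ there are $U\in\mathcal C$ containing $y$ and $m<\omega$ such that $K_j\cap U\subseteq\bigcup_{n\le m}h_n[D]$.

If $y\notin h_\omega[D]$, take $U$ disjoint from $h_\omega[D]$. By uniform convergence, $U$ meets only finitely many of the sets $h_n[D]$.

Suppose instead that $y=h_\omega(a)$. Since $N_j\cap Y=\emptyset$, the point $a$ is fixed along $t_j$. So there are $m$ and $U\in\mathcal C$ containing $y$ with $h_n[D]\cap U=h_m[D]\cap U$ for all finite $n\ge m$. If $h_\omega(b)\in U$, then $h_n(b)\in U$ for large $n$, and so $h_n(b)\in h_m[D]$ for large $n$. As $h_m[D]$ is closed, $h_\omega(b)\in h_m[D]$. This proves the claim.

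The set $K_j\cap U$ in the claim equals $U\cap\bigcup_{n\le m}h_n[D]$. It is thus compact and open in $Y$, and $Y$ induces the metric topology on it. Consequently:

> $(*)$ $O_j$ is metrically open in $K_j$, and $Y$ induces the metric topology on $O_j$.

**Step 2: the topology.** Declare $W\subseteq Y'$ open if $W\cap Y$ is open in $Y$ and $W\cap K_j$ is metrically open in $K_j$ for every $j$. This topology is finer than the metric one.

By $(*)$, every open subset of $Y$ is open in $Y'$. So $Y$ is an open subspace of $Y'$.

Let $W$ be a metrically open subset of $K_j$. Then $W\cap Y=W\cap O_j$ is open in $Y$. For $k\ne j$ we have $K_j\cap K_k\subseteq Y$, so $W\cap K_k=(W\cap Y)\cap K_k$. This set is metrically open in $K_k$ by $(*)$. Thus $W$ is open in $Y'$.

It follows that $K_j$ is open in $Y'$ and carries the metric topology. Hence $K_j$ is small and compact, and $Y'$ is admissible. Each $O_j$ is dense in $K_j$, so $Y$ is dense in $Y'$.

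**Step 3: the marking.** Fix $i<\mathfrak c$. For each $j$, in the notation of Step 1, let $D_{i,j}$ be the eventual value of $h_n^{-1}[E_i]$. It exists by (T3) and is clopen in $D$. Define $E_i'$ by
$$E'_i\cap Y=E_i,\qquad E'_i\cap N_j=h_\omega[D_{i,j}]\cap N_j .$$

Then $h_\omega(a)\in E_i'$ if and only if $a\in D_{i,j}$. For moving $a$ this holds because $h_\omega$ is injective. For fixed $a$ it holds because $h_\omega(a)=h_n(a)$ for large $n$.

So the sections of $G^{-1}[E'_i]$ are clopen in $D$, and they equal $D_{i,j}$ at $\omega$ and at all large $n$. Therefore $G^{-1}[E_i']$ is clopen in $D\times(\omega+1)$. Since $G$ is a quotient map onto $K_j$, the set $E'_i\cap K_j$ is clopen in $K_j$. Hence $E_i'$ is clopen in $Y'$.

Finally, $E'_i$ can meet $N_j$ only if $E_i$ meets the countable set $O_j$. For a given $j$ this happens for only countably many $i$. So $E'$ is a marking. ∎

**Proof of Theorem 1.** Take $B$ and the points $t(T,n)$ from Lemma 3. Starting from $(Y_0,E^0)$, we define marked admissible spaces $(Y_n,E^n)$ with
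$$Y_n\subseteq B\cup\bigcup\{N(T,t(T,m)):T\text{ a tree},\ m<n\}.$$
Given $(Y_n,E^n)$, apply Lemma 4 to all trees $T$ in $(Y_n,E^n)$, with the branches $t(T,n)$. Lemma 3 gives the required disjointness. Call the result $(Y_{n+1},E^{n+1})$.

Let $Y=\bigcup_nY_n$, where a set is open if its trace on every $Y_n$ is open. Let $E_i=\bigcup_nE^n_i$. Each $Y_n$ is a dense open subspace of $Y$, and $E_i\cap Y_n=E_i^n$. So $Y$ is admissible and $E$ is a marking.

Let $(K_\alpha)_{\alpha<\omega_1}$ be compact subsets of $Y$. Choose nonempty compact open sets $V_\alpha\supseteq K_\alpha$. By compactness each $V_\alpha$ lies in some $Y_n$, so one $Y_n$ contains $V_\alpha$ for uncountably many $\alpha$. Apply Lemma 2 to these sets to obtain a tree $T$ in $(Y_n,E^n)$ and distinct ordinals $\alpha_s$.

Put $t=t(T,n)$. Then $K(T,t)$ is a compact subset of $Y_{n+1}$ that contains $K_{\alpha_{t\restriction m}}$ for every $m<\omega$. Thus $\mathcal K(Y)$ has calibre $(\omega_1,\omega)$. ∎

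For any $Y$ given by Theorem 1, the directed set $\mathcal K(Y)\times\omega$ also has calibre $(\omega_1,\omega)$: first make the second coordinate constant on an uncountable set. Moreover, $Y$ is uncountable and locally countable, so it is not Lindelöf.

## 5. The compact examples

Choose a countable metrically dense set $Q\subseteq B$, and make its points isolated. For each $y\in B\setminus Q$, choose a sequence of distinct points of $Q$ converging metrically to $y$. A basic neighbourhood of $y$ consists of $y$ and a tail of this sequence. This defines a separable admissible space $Y_0$.

Apply Theorem 1 with the empty marking. The resulting space $Y$ is separable and has cardinality $\mathfrak c$. Put $P=\mathcal K(Y)\times\omega$.

**Proof of Theorem A.** Let $X=Y\cup\{\infty\}$ be the one-point compactification of $Y$. It is separable and has cardinality $\mathfrak c$. Every point of $Y$ has a small open neighbourhood, so $X^{(\omega)}\subseteq\{\infty\}$ and $X$ is scattered.

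Every $Y^{(n)}$ is uncountable. Otherwise, take $n$ with $Y^{(n)}$ uncountable and $Y^{(n+1)}$ countable, and take a countable open set $W\supseteq Y^{(n+1)}$. Then $Y^{(n)}\setminus W$ is uncountable, closed and discrete in $Y$. No compact subset of $Y$ contains infinitely many of its points, which contradicts the calibre of $\mathcal K(Y)$. By compactness, $X^{(\omega)}=\{\infty\}$.

For a $P$-base, assign to $(K,n)\in P$ the neighbourhood $X\setminus K$ of $\infty$. At $y\in Y$, fix a compact open neighbourhood $V_y\subseteq Y$ and assign to $(K,n)$ the set $V_y\cap[y{\restriction}n]$.

For a $P$-diagonal, put
$$L_{K,n}=\{(x,y)\in K^2:d(x,y)\ge2^{-n}\}\ \cup\ (K\times\{\infty\})\ \cup\ (\{\infty\}\times K).$$
These sets are compact, they increase with $(K,n)$, and their union is $X^2\setminus\Delta$. ∎

**Proof of Theorem B.** With $X$ as above, let
$$Z=(2^\omega\times\{\infty\})\cup\{(y,y):y\in Y\}\subseteq2^\omega\times X .$$
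The inclusion $Y\to2^\omega$ is continuous, so $\{(y,y):y\in Y\}$ is closed in $2^\omega\times Y$ and homeomorphic to $Y$. Hence $Z$ is closed in $2^\omega\times X$, and so is compact. It is the union of two separable subspaces. It is not metrizable, because it has a non-Lindelöf subspace.

The projection $\pi:Z\to2^\omega$ is onto and at most two-to-one. Its fibres are finite $G_\delta$-sets, so every point of $Z$ is a $G_\delta$. Thus $Z$ is first countable.

For $(K,n)\in P$, let $L_{K,n}$ consist of

- all $(z,z')\in Z^2$ with $d(\pi z,\pi z')\ge2^{-n}$, and
- all pairs $((y,y),(y,\infty))$ and $((y,\infty),(y,y))$ with $y\in K$.

These sets are compact, they increase with $(K,n)$, and their union is $Z^2\setminus\Delta$. ∎

Calibre $(\omega_1,\omega)$ cannot be strengthened to calibre $\omega_1$ in Theorem B. A $P$-diagonal with $P$ of calibre $\omega_1$ is a small diagonal: every uncountable subset of $Z^2\setminus\Delta$ has an uncountable subset whose closure misses $\Delta$. Gruenhage [10] proved that a compact space with a small diagonal is metrizable if it maps continuously, with metrizable fibres, onto a metrizable space.

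## 6. Pseudocompact spaces

To prove Theorem C we map $Y$ into a Cantor cube and alter each point on countably many coordinates. Such alterations are a familiar way to produce pseudocompact spaces, as in examples of Shakhmatov and Reznichenko. The marking lets us make them continuously.

**Proof of Theorem C.** Fix a map $\lambda$ from $\mathfrak c$ onto the disjoint union $\mathcal C\sqcup2^\omega$ whose fibres are all uncountable. For $i<\mathfrak c$ and $b\in B$, put $\varepsilon(i,b)=1$ if $\lambda(i)\in\mathcal C$ and $b\in\lambda(i)$. Put $\varepsilon(i,b)=0$ otherwise.

There are $\mathfrak c$ countable partial functions $\sigma$ from $\mathfrak c$ to $2$. Partition $B$ into uncountable sets $B_\sigma$ indexed by them. Let $Y_0$ be $B$ with the discrete topology. For $b\in B_\sigma$ declare
$$b\in E^0_i\iff i\in\operatorname{dom}\sigma\ \text{ and }\ \sigma(i)\ne\varepsilon(i,b).$$
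This is a marking of $Y_0$. Let $(Y,E)$ be given by Theorem 1.

Choose a compact open neighbourhood $V_y$ of each $y\in Y$, and put $V_y=\emptyset$ for $y\in2^\omega\setminus Y$. Let
$$W_i=\begin{cases}\lambda(i)\cap Y&\text{if }\lambda(i)\in\mathcal C,\\ V_{\lambda(i)}&\text{if }\lambda(i)\in2^\omega.\end{cases}$$
The $W_i$ form a subbase of clopen sets for $Y$, and each is listed uncountably often. Define a continuous map $\Phi:Y\to2^{\mathfrak c}$ by
$$\Phi(y)(i)=\chi_{W_i}(y)+\chi_{E_i}(y)\pmod 2,$$
and let $S=\Phi[Y]$.

**(1) $\Phi$ restricts to an embedding on every countable $A\subseteq Y$.** Only countably many indices $i$ have $E_i\cap A\ne\emptyset$. So each subbasic set equals $W_i$ for some $i$ with $E_i\cap A=\emptyset$. On $A$, the $i$-th coordinate of $\Phi$ is then the characteristic function of that set. This proves (1). In particular, $\Phi$ is injective.

**(2) Every countable partial function $\sigma$ extends to a point of $S$.** Choose $b\in B_\sigma$ outside the countable set
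$$\bigcup\{W_i:i\in\operatorname{dom}\sigma,\ \lambda(i)\in2^\omega\}.$$
For $i\in\operatorname{dom}\sigma$ we have $\chi_{W_i}(b)=\varepsilon(i,b)$, and hence $\Phi(b)(i)=\sigma(i)$.

**(3) $S$ is pseudocompact and not metrizable.** By (2), $S$ is dense in $2^{\mathfrak c}$, so it is not first countable.

Let $(U_n)_{n<\omega}$ be nonempty basic open subsets of $2^{\mathfrak c}$. Their supports lie in a countable set $I$. By compactness, some $\sigma\in2^I$ has the property that each of its neighbourhoods meets the projection of $U_n$ for infinitely many $n$. Extend $\sigma$ to $x\in S$. Every open neighbourhood of $x$ meets $U_n$ for infinitely many $n$, and by density it meets $U_n\cap S$ for these $n$. So $S$ has no infinite locally finite family of nonempty open sets. That is, $S$ is pseudocompact.

**(4) Every compact $L\subseteq S$ equals $\Phi[K]$ for some compact $K\subseteq Y$.** Put $K=\Phi^{-1}[L]$, and let $A\subseteq K$ be countably infinite. Then $\Phi[A]$ has an accumulation point $\Phi(y)\in L$. By (1) applied to $A\cup\{y\}$, the point $y$ is an accumulation point of $A$. So $K$ is countably compact.

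The inclusion $K\to2^\omega$ is a continuous injection. It sends closed subsets of $K$ to countably compact, hence compact, subsets of $2^\omega$. It is therefore a homeomorphism onto a compact set, which proves (4).

**(5) $\mathcal K(S^2\setminus\Delta)$ has calibre $(\omega_1,\omega)$.** For $(K,n)\in\mathcal K(Y)\times\omega$ put
$$L_{K,n}=\{(\Phi(x),\Phi(y)):x,y\in K,\ d(x,y)\ge2^{-n}\}.$$
These are compact subsets of $S^2\setminus\Delta$ that increase with $(K,n)$.

Let $L\subseteq S^2\setminus\Delta$ be compact. By (4), $L\subseteq\Phi[K]^2$ for some compact $K\subseteq Y$. Since $\Phi{\restriction}K$ is an embedding, the preimage of $L$ is a compact subset of $K^2\setminus\Delta$. The metric $d$ is bounded away from $0$ on it, so $L\subseteq L_{K,n}$ for some $n$.

Thus the sets $L_{K,n}$ are cofinal, and (5) follows from the calibre of $\mathcal K(Y)\times\omega$. ∎

**Proof of Theorem D.** Let $A\subseteq X$ be pseudocompact, and let $K$ be its closure in $\beta X$. It suffices to show that $K$ is metrizable, because metrizable pseudocompact spaces are compact.

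Suppose $K$ is not metrizable. Then no countable family of continuous functions $\beta X\to[0,1]$ separates the points of $K$. As in [4, §1], we recursively choose pairs that the earlier functions do not distinguish. This gives $x_\alpha,y_\alpha\in K$ and continuous $f_\alpha:\beta X\to[0,1]$, for $\alpha<\omega_1$, such that
$$f_\gamma(x_\alpha)=f_\gamma(y_\alpha)\ \text{ for all }\gamma<\alpha,\qquad f_\alpha(x_\alpha)=0,\qquad f_\alpha(y_\alpha)=1 .$$
For $\gamma<\alpha$, the function $|f_\alpha-f_\gamma|$ is at least $1/2$ at $x_\alpha$ or at $y_\alpha$. Since $A$ is dense in $K$,
$$\sup_{a\in A}|f_\alpha(a)-f_\gamma(a)|\ge\tfrac12\qquad\text{whenever }\gamma\ne\alpha.\tag{$\dagger$}$$

Let $\delta=1/20$. Apply the calibre hypothesis to the neighbourhoods $\{(x,y)\in X^2:|f_\alpha(x)-f_\alpha(y)|<\delta\}$ of $\Delta$. We obtain an infinite $I\subseteq\omega_1$ and an open set $U\supseteq\Delta$ on which the pseudometric
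$$\rho(x,y)=\sup_{\alpha\in I}|f_\alpha(x)-f_\alpha(y)|$$
is at most $\delta$. Write $U[x]=\{y:(x,y)\in U\}$, an open neighbourhood of $x$.

Suppose that $A$ contains points $a_n$, $n<\omega$, with pairwise $\rho$-distances greater than $4\delta$. Then each $U[x]$ meets at most one $U[a_n]$. The sets $U[a_n]\cap A$ form an infinite discrete family of nonempty open subsets of $A$, contrary to pseudocompactness.

Hence there is a finite $F\subseteq A$ such that every point of $A$ is within $\rho$-distance $4\delta$ of a point of $F$. Since $I$ is infinite and $[0,1]^F$ is compact, there are distinct $\alpha,\gamma\in I$ with $|f_\alpha-f_\gamma|<\delta$ on $F$. Then $|f_\alpha-f_\gamma|\le9\delta<1/2$ on $A$. This contradicts $(\dagger)$. ∎

Parts (B)(i) and (B)(iii) of the Feng–Gartside question, which concern countably compact spaces, are not settled here.

## References

1. B. Cascales, J. Orihuela, V. V. Tkachuk, *Domination by second countable spaces and Lindelöf Σ-property*, Topology Appl. 158 (2011).
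2. E. K. van Douwen, *A technique for constructing honest locally compact submetrizable examples*, Topology Appl. 47 (1992).
3. A. Dow, Z. Feng, *Compact spaces with a P-base*, Indag. Math. 32 (2021), 777–791; arXiv:2008.04405.
4. A. Dow, K. P. Hart, *Elementary chains and compact spaces with a small diagonal*, arXiv preprint, September 2011.
5. A. Dow, K. P. Hart, *Compact spaces with a ℙ-diagonal*, Indag. Math. 27 (2016); arXiv:1508.01541.
6. Z. Feng, *Spaces with a ℚ-diagonal*, arXiv:1709.06879.
7. Z. Feng, *P-bases and topological groups*, Proc. Amer. Math. Soc. 150 (2022), 877–889; arXiv:2010.08004.
8. Z. Feng, P. Gartside, *Directed sets of topology: Tukey representation and rejection*, arXiv:2309.06523.
9. P. Gartside, J. Morgan, *Calibres, compacta and diagonals*, Fund. Math. 232 (2016), 1–19.
10. G. Gruenhage, *Spaces having a small diagonal*, Topology Appl. 122 (2002); arXiv:math/9910153.
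11. D. Guerrero Sánchez, *Spaces with an M-diagonal*, Rev. R. Acad. Cienc. Exactas Fís. Nat. Ser. A Mat. 114 (2020).
12. I. Juhász, K. Kunen, M. E. Rudin, *Two more hereditarily separable non-Lindelöf spaces*, Canad. J. Math. 28 (1976).
13. S. Mazurkiewicz, W. Sierpiński, *Contribution à la topologie des ensembles dénombrables*, Fund. Math. 1 (1920), 17–27.
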